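\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\noi}{\noindent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\vt}{\vartheta}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\ft}{\widehat}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

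\begin{document}

\title[Stable blowup for the 2-$d$ quadratic NLS]
{Stable blowup in $L^2$ for the two-dimensional periodic nonlinear Schr\"odinger equation with the nonlinearity $|u|^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55, 35B44}
\keywords{nonlinear Schr\"odinger equation; blowup profile; stability}

\begin{abstract}
The nonlinear Schr\"odinger equation (NLS) on $\T^2$ with the nonlinearity $|u|^2$ is locally well-posed in $L^2$ and in no larger Sobolev space. Most of its solutions are known to blow up, by an argument which does not describe the singularity. We determine the singularity for an open set of initial data in $L^2(\T^2)$. These solutions blow up at one point, with an explicit profile of height $(T-t)^{-1}$ and width $(T-t)^{\frac12}|\log(T-t)|^{\frac14}$, and converge away from this point. The open set contains generic small perturbations of the constant blowup solutions, and hence arbitrarily small smooth data. The proof combines a renormalization argument with a decomposition at a time-dependent frequency.
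\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the formation of singularities for the quadratic nonlinear Schr\"odinger equation (NLS) on $\T^2=(\R/2\pi\Z)^2$:
\begin{equation}
\begin{cases}
i\dt u+\Dl u=|u|^2\\
u|_{t=0}=u_0.
\end{cases}
\label{NLS}
\end{equation}

The local theory of \eqref{NLS} is settled. The estimates of Bourgain \cite{B93} give local well-posedness in $H^\sigma(\T^2)$ for $\sigma>0$, Liu and Oh \cite{LO} reached $L^2(\T^2)$, and Kishimoto \cite{Ki} proved ill-posedness for $\sigma<0$. The solutions are rarely global. Oh \cite{Oh} showed that they blow up in finite time whenever $\Im\int u_0\,dx<0$ or $\Re\int u_0\,dx\ne0$; see also \cite{LO,FO,FG,IW}. The proof rests on a differential inequality for the mean of $u$. It does not tell where the solution becomes singular, how fast, or in what shape. To our knowledge, these questions have not been answered for any non-constant solution.

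We answer them for an open set of data in the sharp space $L^2(\T^2)$. Given $T>0$ and $x_*\in\T^2$, set
\begin{equation}
U(t,x)=-i\bigg(T-t+\frac{|x-x_*|^2}{8\sqrt{3|\log(T-t)|}}\bigg)^{-1},
\label{U}
\end{equation}
where $|x-x_*|$ is the distance on $\T^2$ and $0<T-t<1$.

\begin{theorem}\label{THM:1}
There exists a non-empty open set $\UU\subset L^2(\T^2)$ with the following property. For each $u_0\in\UU$, the solution $u$ to \eqref{NLS} blows up at a finite time $T>0$, and there is a point $x_*\in\T^2$ such that the following statements hold.

\smallskip\noi
\textup{(i)} With $U$ as in \eqref{U}, we have
\begin{equation}
\lim_{t\nearrow T}\frac{\|u(t)-U(t)\|_{L^2}}{\|U(t)\|_{L^2}}=0.
\label{conv}
\end{equation}

\smallskip\noi
\textup{(ii)} As $t\nearrow T$, $u(t)$ converges in $L^2_{\rm loc}(\T^2\setminus\{x_*\})$ to a function $u_*$. Moreover,
\[
\lim_{r\to0}\frac{r^2}{\sqrt{|\log r|}}\,u_*(x_*+rz)=-\frac{8\sqrt6\,i}{|z|^2}
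\qquad\text{in }L^2_{\rm loc}(\R^2\setminus\{0\}).
\]
\end{theorem}

In particular, all these solutions have the same blowup rate:
\[
\|u(t)\|_{L^2}^2=\big(8\sqrt3\,\pi+o(1)\big)\frac{\sqrt{|\log(T-t)|}}{T-t}.
\]

The data in $\UU$ need not be large or concentrated. For $m>0$, the constant datum $-im$ gives a solution which blows up at every point. A generic perturbation of it leads to Theorem \ref{THM:1}.

\begin{theorem}\label{THM:2}
Let $m>0$. There is an open and dense set of $\phi\in C^\infty(\T^2)$ such that $-i(m+\eta\phi)\in\UU$ for all $0<\eta<\eta_0(m,\phi)$. For these data, \eqref{conv} also holds with $L^\infty$ in place of $L^2$.
\end{theorem}

Stable blowup with a logarithmically corrected profile is classical for the semilinear heat equation \cite{BK,MZ} and the complex Ginzburg-Landau equation \cite{MaZ}. For the latter, the factor $|\log(T-t)|^{\frac14}$ in the width was found at critical values of the parameters in \cite{NZ,DNZ}. All these equations are dissipative. For the Schr\"odinger equation $\dt u=i\Dl u+|u|^\alpha u$, Cazenave, Martel, and Zhao \cite{CMZ} (see also \cite{CHM}) constructed particular solutions which follow the underlying ODE. They chose profiles so flat that the dispersion is negligible. In our case, the dispersion selects the profile. Furthermore, an $L^2$-solution need not be bounded at any time, and hence cannot be compared pointwise with an ODE.

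We now describe the proof. The function $v=iu$ satisfies
\begin{equation}
\dt v=i\Dl v+|v|^2.
\label{v}
\end{equation}
We say that $V\in C^\infty(\T^2)$ is \emph{peaked} if the maximum of $\Re V$ is positive, non-degenerate, and attained at only one point $\xi$. In this case, we define
\begin{equation}
\begin{gathered}
\tau=\frac1{\Re V(\xi)},\quad E=-\frac{\tau^2}2\nb^2\Re V(\xi),\quad
\eps=\frac{\tr E}2,\quad A=\frac E\eps,\quad \ell=\sqrt{\frac\tau\eps},\\
W(z)=\tau V(\xi+\ell z)=a(z)+i\eps b(z),\qquad Q_A(z)=\frac1{1+z\cdot Az},
\end{gathered}
\label{par}
\end{equation}
where $a$ and $b$ are real-valued. Then $\tr A=2$ and $a-Q_A=O(|z|^3)$. Norms in $z$ are taken over the period $[-\pi/\ell,\pi/\ell]^2$. Let $\VV(L,\dl)$ be the set of peaked functions such that
\[
\|W\|_{H^{10}}+\|b\|_{H^8}<L,\qquad A>L^{-1},\qquad \|W-Q_A\|_{L^2}+\eps+\ell<\dl.
\]
This set is open in $C^\infty(\T^2)$. The main step is the following proposition, which allows a rapidly growing force.

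\begin{proposition}\label{PROP:trap}
Given $L\ge10$, there exist $\dl=\dl(L)>0$ and $L'=L'(L)$ such that the following holds. Let $V\in C^1([0,T);C^\infty(\T^2))$ solve
\begin{equation}
\dt V=i\Dl V+|V|^2+f,\qquad V(0)\in\VV(L,\dl).
\label{V}
\end{equation}
Let $\tau_0,\eps_0,\ell_0$ be the parameters of $V(0)$ and set $s(t)=\int_0^t\max_x\Re V(t',x)\,dt'$. Suppose that
\begin{equation}
\|\nb^jf(t)\|_{L^2}\le\dl\eps_0^3\ell_0\tau_0^{-2}\,e^{(\frac54+\frac j2)s(t)},\qquad 0\le j\le10,\quad 0\le t<T.
\label{force}
\end{equation}

\smallskip\noi
\textup{(i)} For all $t<T$, we have $V(t)\in\VV(L',1)$ and
\begin{equation}
|\dt\tau+1|+\eps^{-1}|\ds E|+\ell^{-1}|\ds\xi|\les_L\eps^2,
\qquad \eps\sim_L(\eps_0^{-2}+s)^{-\frac12}.
\label{mod}
\end{equation}

\smallskip\noi
\textup{(ii)} If $s(t)\to\infty$ as $t\nearrow T$, then $T<\infty$, $\xi(t)$ tends to a point $x_*$, and
\[
\frac{\tau}{T-t}\to1,\qquad 192\,\eps^2|\log(T-t)|\to1,\qquad
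\frac{\|V-iU\|_{L^p}}{\|U\|_{L^p}}\to0\quad(p=2,\infty).
\]
\end{proposition}

Near the peak, $V$ is close to a solution of the ODE $\dt V=V^2$. The ODE brings $W$ closer to $Q_A$ but leaves $E$ unchanged. The dispersion changes $E$ only at second order, through the imaginary part $b$, and leads to the law $\ds\eps\approx-96\eps^3$. See Section \ref{SEC:3}.

To treat $L^2$-data, we write $v=V+h$, where $h$ has frequencies above approximately $(T-t)^{-0.51}$. Such waves cross the peak too quickly to be amplified, and $h$ stays small in $L^2$. As the cutoff rises, their frequencies are handed over to $V$ through the force $f$. See Section \ref{SEC:4}.

\begin{remark}\rm
(i) Fixing the parameters by the Taylor coefficients at the peak is an idea of Hou, Nguyen, and Wang \cite{HNW} and Chen, Hou, Nguyen, and Wang \cite{CHNW}. Renormalizing over long, fixed ranges of scales goes back to \cite{BK}. The decomposition of $v$ is a time-dependent form of Bourgain's high-low method \cite{B98}.

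\smallskip\noi
(ii) Colliander and Rapha\"el \cite{CR} proved that the log-log blowup of the cubic NLS on $\R^2$ is stable in $H^\sigma$ for all $\sigma>0$. Theorem \ref{THM:1} reaches the endpoint of the local theory of \eqref{NLS}.

\smallskip\noi
(iii) We do not classify all blowup solutions to \eqref{NLS}. In particular, we do not know whether $\UU$ can be taken dense in $L^2(\T^2)$, or whether every smooth blowup solution satisfies $\|u(t)\|_{L^\infty}\les(T-t)^{-1}$.
\end{remark}

\section{Notations and preliminary lemmas}

\subsection{Notations}
We write $X\les Y$ for $X\le CY$, and $X\sim Y$ for $X\les Y\les X$. Subscripts indicate the dependence of $C$. We set $\|\nb^jF\|_{L^2}^2=\sum_{|\alpha|=j}\|\partial^\alpha F\|_{L^2}^2$ and $\|F\|_{H^k}=\sum_{j\le k}\|\nb^jF\|_{L^2}$. Inequalities between symmetric matrices refer to their quadratic forms.

Fix $\psi\in C^\infty(\R^2;[0,1])$ which equals $1$ on $\{|n|\le1\}$ and vanishes on $\{|n|\ge2\}$. For real $N>0$, let $P_N$ be the Fourier multiplier with symbol $\psi(n/N)$. The operators $P_N$ and $N\partial_NP_N$ are bounded on $L^p(\T^2)$, uniformly in $N$.

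We use the following Gagliardo-Nirenberg inequalities:
\begin{gather}
\|F\|_{L^\infty}+\|F\|_{H^1}\les\|F\|_{L^2}^{\frac9{10}}\|F\|_{H^{10}}^{\frac1{10}},
\qquad
\|F\|_{C^6}\les\|F\|_{L^2}^{\frac14}\|F\|_{H^{10}}^{\frac34},
\label{GN}\\
\big\|\nb^{10}|F|^2\big\|_{L^2}\le2\|F\|_{L^\infty}\|\nb^{10}F\|_{L^2}+C\|\nb F\|_{L^\infty}\|\nb^9F\|_{L^2}.
\label{Moser}
\end{gather}
Here \eqref{GN} holds uniformly on squares of side at least $1$. The bound \eqref{Moser} holds for periodic $F$. It follows from the Leibniz rule and the usual product estimate for $\nb F$.

\subsection{Linear estimates}
Yang \cite[Theorem 1.5]{Y} proved that
\[
\|e^{it\Dl}\phi\|_{L^p([0,2\pi]\times\T^2)}\les_p\|\phi\|_{L^2},\qquad2\le p<4.
\]
We use this with $p=3$ and $p=\frac{10}3$. Duality, the Christ-Kiselev lemma \cite{CK}, and H\"older's inequality then give the next lemma.

\begin{lemma}\label{LEM:Str}
Let $I$ be an interval with left endpoint $t_0$ and $|I|\les1$. If $\dt w=i\Dl w+F_1+F_2$ on $I\times\T^2$, then
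\[
\|w\|_{L^\infty_tL^2_x}+|I|^{-\frac1{30}}\|w\|_{L^3_{t,x}}
\les\|w(t_0)\|_{L^2}+\|F_1\|_{L^1_tL^2_x}+\|F_2\|_{L^{3/2}_{t,x}}.
\]
\end{lemma}

Consequently, \eqref{NLS} is locally well-posed in $L^2(\T^2)$, with uniqueness in $C_tL^2_x\cap L^3_{t,x}$. The solutions of \cite{LO} lie in this class by the transference principle.

We also need a periodic form of the local smoothing estimate; compare \cite{KPV}. For a function $V$ on $I\times\T^2$, set
\[
\|V\|_{Y(I)}=\|V\|_{L^2_{x_1}L^\infty_{t,x_2}}+\|V\|_{L^2_{x_2}L^\infty_{t,x_1}}.
\]

\begin{lemma}\label{LEM:sm}
Let $N\ge1$ and suppose that $\ft\phi(n)=0$ for $|n|<N$. Then,
\[
\|Ve^{it\Dl}\phi\|_{L^2(I\times\T^2)}\les(|I|+N^{-1})^{\frac12}\|V\|_{Y(I)}\|\phi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
After splitting $\phi$ into four pieces, we may assume by symmetry that $\ft\phi$ is supported in $\{n_1\ge N/2\}$. The corresponding numbers $n_1^2$ are $N$-separated. For $N$-separated real numbers $\lambda_k$, we have
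$\int_I|\sum c_ke^{i\lambda_kt}|^2dt\les(|I|+N^{-1})\sum|c_k|^2$; see \cite{MV}. Together with Plancherel's theorem in $x_2$, this yields
\[
\|e^{it\Dl}\phi\|_{L^\infty_{x_1}L^2_{t,x_2}}\les(|I|+N^{-1})^{\frac12}\|\phi\|_{L^2}.
\]
The claim follows from H\"older's inequality.
\end{proof}

\section{Proof of Proposition \ref{PROP:trap}}\label{SEC:3}

We choose constants in the order
\[
L\ll B_1\ll B_2\ll\dl_1^{-1}\ll K\ll\dl^{-1}.
\]
In this section, $C_L$ and $c_L$ depend only on $L$, while implicit constants may also depend on $B_1$ and $B_2$. Dependence on $K$ is indicated. Set $\wt f(z)=\tau^2f(\xi+\ell z)$. We work on an interval $[0,t_1)$ on which $V$ is peaked and
\begin{equation}
\begin{gathered}
\|\nb^{10}W\|_{L^2}\le B_1,\qquad\|b\|_{H^8}\le B_2,\qquad\|W-Q_A\|_{L^2}\le\dl_1,\\
A\ge(7L)^{-1},\qquad\eps\le4\eps_0,\qquad\ell\le\tfrac12,\qquad\|\wt f\|_{H^{10}}\le\eps^3.
\end{gathered}
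\label{H}
\end{equation}
These inequalities are strict at $t=0$. Our goal is to improve each of them.

By \eqref{GN}, we have
\begin{equation}
\theta:=\|W-Q_A\|_{C^6}\les\|W-Q_A\|_{L^2}^{\frac14}\le\dl_1^{\frac14}.
\label{theta}
\end{equation}
Since $\dl_1$ is small and $a-Q_A$ vanishes to third order at the origin, it follows that
\begin{equation}
\|W\|_{L^\infty}\le2,\qquad\|W\|_{C^6}+\|W\|_{L^2}\le C_L,\qquad 1-a(z)\ge c_L\min(|z|^2,1).
\label{low}
\end{equation}

\subsection{Modulation equations}
By the implicit function theorem, the parameters in \eqref{par} are $C^1$ in time. Note that $ds=dt/\tau$. Set
\[
\lambda=-\dt\tau=-\frac{\ds\tau}\tau,\qquad
\mu=-\frac{2\ds\ell}\ell=\lambda+\frac{\ds\eps}\eps,\qquad
\omega=\frac{\ds\xi}\ell.
\]
Then \eqref{V} becomes
\begin{align}
\ds a&=a^2+\eps^2(b^2-\Dl b)-\lambda a-\tfrac\mu2z\cdot\nb a+\omega\cdot\nb a+\Re\wt f,
\label{a}\\
\ds b&=\Dl a-\mu b-\tfrac\mu2z\cdot\nb b+\omega\cdot\nb b+\eps^{-1}\Im\wt f.
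\label{b}
\end{align}
Let $a_j$ and $b_j$ be the homogeneous Taylor polynomials of degree $j$ at $z=0$. Thus $a_0=1$, $a_1=0$, and $\eps a_2=-z\cdot Ez$. The terms of degrees $0$, $1$, and $2$ in \eqref{a} read
\begin{align}
\lambda&=1+\eps^2(b_0^2-\Dl b_2)+O(\eps^3),\label{m0}\\
\omega\cdot\nb a_2&=\eps^2(\Dl b_3-2b_0b_1)+O(\eps^3),\notag\\
\eps^{-1}\ds(\eps a_2)&=2(1-\lambda)a_2+\eps^2(2b_0b_2+b_1^2-\Dl b_4)+\omega\cdot\nb a_3+O(\eps^3).\label{m2}
\end{align}
Since $\|b\|_{C^6}\les1$ and $A\ge(7L)^{-1}$, we obtain
\begin{equation}
|\lambda-1|+|\mu-1|+|\omega|+\eps^{-1}|\ds E|+|\ds A|\les\eps^2.
\label{m3}
\end{equation}
This gives the first bound in \eqref{mod}. It also shows that $\ell$ decreases, so that $\ell<\dl$. From \eqref{force} and \eqref{m3}, we have
\[
\|\nb^j\wt f\|_{L^2}=\tau^2\ell^{j-1}\|\nb^jf\|_{L^2}\le\dl\eps_0^3e^{-\frac s5}\le\dl\eps^3,\qquad0\le j\le10.
\]
The last two inequalities in \eqref{H} are therefore improved.

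\subsection{Derivative bounds}
Let $X=\|\nb^{10}W\|_{L^2}=\tau\ell^9\|\nb^{10}V\|_{L^2}$. The energy estimate for \eqref{V}, with \eqref{Moser}, \eqref{low}, and \eqref{m3}, gives
\[
\ds X\le\big(4-\lambda-\tfrac92\mu\big)X+C_LX^{\frac9{10}}+1\le-X+C_LX^{\frac9{10}}+1.
\]
Hence $X\le C_L\le B_1/2$. Next, let $X_j=\|\nb^jb\|_{L^2}=\ell^{j+1}\|\nb^j\Im V\|_{L^2}$ for $j\le8$. Since the nonlinearity is real, we have $\dt\Im V=\Dl\Re V+\Im f$. Thus
\[
\ds X_j\le-\tfrac{j+1}2\mu X_j+\|\nb^j\Dl a\|_{L^2}+\eps^2\le-\tfrac13X_j+C_LB_1,
\]
and $\|b\|_{H^8}\le C_LB_1\le B_2/2$.

\subsection{The law for the Hessian}
Set $q_k=z\cdot A^kz$. By \eqref{b} and \eqref{m3}, we have
\begin{equation}
\ds b_j=\Dl a_{j+2}-\big(1+\tfrac j2\big)b_j+O(\eps^2),\qquad0\le j\le4.
\label{bj}
\end{equation}
Up to degree $6$, the Taylor coefficients of $a$ differ by $O(\theta)$ from those of $1-q_1+q_1^2-q_1^3$. Since $\tr A=2$, we have
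\[
\Dl q_1=4,\qquad\Dl q_1^2=8q_1+8q_2,\qquad\Dl q_1^3=12q_1^2+24q_1q_2.
\]
We integrate \eqref{bj}, using that $A$ and $\eps$ vary slowly by \eqref{m3}. With
\[
\Theta(s)=e^{-s}+\eps(s)+\theta(s)+\int_0^se^{s'-s}\theta(s')\,ds',
\]
we find that
\[
(b_0,\,b_1,\,b_2,\,b_4)=(-4,\ 0,\ 4q_1+4q_2,\ -4q_1^2-8q_1q_2)+O(\Theta).
\]
Note that $\Dl q_2=2\tr A^2$ and $\Dl(q_1q_2)=4q_2+2(\tr A^2)q_1+8q_3$. Hence, by \eqref{m0} and up to errors $O(\Theta)$, we have
\begin{align*}
2\eps^{-2}(1-\lambda)a_2&=-16(\tr A^2)q_1,\\
2b_0b_2+b_1^2&=-32q_1-32q_2,\\
-\Dl b_4&=32q_1+64q_2+16(\tr A^2)q_1+64q_3.
\end{align*}
The sum is $32q_2+64q_3$, and $\omega\cdot\nb a_3=O(\eps^2\theta)$. Therefore, with $M=E^{-1}$, \eqref{m2} yields
\begin{equation}
\ds E=-\eps^3\big(32A^2+64A^3+O(\Theta)\big),\qquad
\ds M=\eps\big(32+64A+O(\Theta)\big).
\label{law}
\end{equation}

By \eqref{theta}, we have $\Theta\le e^{-s}+O(\dl_1^{1/4})$. Moreover, $0<A<2$ and $(2\eps_0)^{-1}<M(0)<L\eps_0^{-1}$. Setting $\Sigma(s)=\int_0^s\eps\,ds'$ and integrating \eqref{law}, we obtain
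\begin{equation}
\frac1{3\eps_0}+31\Sigma\le M\le\frac{2L}{\eps_0}+161\Sigma.
\label{M}
\end{equation}
Thus $\eps\le3\eps_0$, and the ratio of the eigenvalues of $A$ is at most $6L$. It follows that $A\ge(6L)^{-1}$. Lastly, \eqref{M} gives $\ds\Sigma=\eps\sim(\eps_0^{-1}+\Sigma)^{-1}$, which implies the second bound in \eqref{mod}.

\subsection{Renormalization}
It remains to improve the bound on $W-Q_A$. Let $t'\le t$ be such that $\kappa:=\tau(t')/\tau(t)\le K$. We mark the quantities at time $t'$ by a prime and write $x=\xi+\ell z=\xi'+\ell'\zeta$. Provided that $\eps$ is small in terms of $K$, \eqref{m3} gives
\begin{equation}
\begin{gathered}
\frac{t-t'}{\tau'}=1-\frac1\kappa+O_K(\eps^2),\qquad A'=A+O_K(\eps^2),\\
\sqrt\kappa\,\zeta=\big(1+O_K(\eps^2)\big)z+O_K(\eps^2).
\end{gathered}
\label{r1}
\end{equation}
On $[t',t]$, we have $\|V\|_{L^\infty}\le2\tau^{-1}$ and, by \eqref{H},
\[
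\big\|\dt\Re V-(\Re V)^2\big\|_{L^2}=\big\|(\Im V)^2-\Dl\Im V+\Re f\big\|_{L^2}\les\eps^2\tau^{-2}\ell.
\]
We compare $\Re V$ with the solution of $\dt y=y^2$ which agrees with it at time $t'$. By \eqref{r1}, this solution is $O_K(1/\tau')$ on $[t',t]$. Gronwall's inequality then yields
\[
\big\|\tau'\Re V(t,\xi'+\ell'\zeta)-S_\kappa(a'(\zeta))\big\|_{L^2_\zeta}\les_K\eps^2,
\qquad S_\kappa(y):=\frac y{1-(1-\kappa^{-1})y}.
\]
Observe that $S_\kappa(Q_{A'}(\zeta))=\kappa Q_{A'}(\sqrt\kappa\,\zeta)$. By \eqref{r1}, this explicit function differs from $\kappa Q_A(z)$ by $O_K(\eps)$ in $L^2$. Since also $\|\Im W\|_{L^2}\les\eps$, we obtain
\begin{equation}
\|W-Q_A\|_{L^2}\le2\kappa^{-\frac12}\|S_\kappa(a')-S_\kappa(Q_{A'})\|_{L^2}+O_K(\eps).
\label{r2}
\end{equation}
From \eqref{low}, we have
\[
|S_\kappa(a')-S_\kappa(Q_{A'})|\le C_L\frac{|a'-Q_{A'}|}{\big(\kappa^{-1}+\min(|\zeta|^2,1)\big)^2}.
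\]
The $L^2$-norm of the right-hand side is at most $C_L\kappa^2\|W'-Q_{A'}\|_{L^2}$. It is also at most $C_L\sqrt{\log2\kappa}$, as we see by using $|a'-Q_{A'}|\le C_L|\zeta|^3$ for $|\zeta|\le1$. Hence \eqref{r2} gives
\begin{equation}
\|W-Q_A\|_{L^2}\le C_L\min\big(\kappa^{-\frac13},\ \kappa^2\|W'-Q_{A'}\|_{L^2}\big)+O_K(\eps).
\label{r3}
\end{equation}

\medskip\noi
$\bullet$ \textbf{Case 1:} $\tau_0/\tau(t)\le K$.
We take $t'=0$. The right-hand side of \eqref{r3} is then $O_K(\dl)$.

\medskip\noi
$\bullet$ \textbf{Case 2:} $\tau_0/\tau(t)>K$.
We choose $t'$ so that $\kappa=K$. The right-hand side of \eqref{r3} is then at most $C_LK^{-\frac13}+O_K(\dl)$.

\medskip\noi
In both cases, our choice of constants gives $\|W-Q_A\|_{L^2}\le\dl_1/2$.

\subsection{Conclusion}
We have improved all the inequalities in \eqref{H}. If $t_1<T$, then $s(t_1)<\infty$, and the parameters have non-degenerate limits at $t_1$ by \eqref{m3}. By \eqref{low}, $V(t_1)$ is peaked, and thus \eqref{H} extends past $t_1$. This proves (i).

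Suppose now that $s\to\infty$. Then $\eps\to0$ and $\tau\to0$, so that \eqref{r3} eventually applies with any fixed $\kappa$. Hence $\|W-Q_A\|_{L^2}$, $\theta$, and $\Theta$ tend to $0$. Let $M^\circ$ be the trace-free part of $M$. The trace-free part of $\eps A=M^{-1}$ is $-M^\circ/\det M$, and thus \eqref{law} gives
\[
\ds M^\circ=-64(\det M)^{-1}M^\circ+o(\eps).
\]
Since $\Sigma\to\infty$, we have $M^\circ=o(\Sigma)$. By \eqref{M}, $A$ tends to the identity. Taking the trace in the first equation of \eqref{law}, we obtain $\ds\eps=-(96+o(1))\eps^3$, namely $192s\eps^2\to1$.

Finally, \eqref{m3} shows that $T=\int_0^\infty\tau\,ds<\infty$, that $\tau/(T-t)\to1$, and that $|\log\tau|/s\to1$. It also shows that $\xi$ has a limit $x_*$, with $|\xi-x_*|=o(\ell)$. This proves (ii). \qed

\section{Stable blowup of the quadratic NLS}\label{SEC:4}

We now prove Theorems \ref{THM:1} and \ref{THM:2}, working with \eqref{v}.

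\subsection{Perturbations of constant solutions}

\begin{lemma}\label{LEM:enter}
Let $m>0$. For $\phi$ in an open and dense subset of $C^\infty(\T^2)$, there is $L\ge10$ such that the solution to \eqref{v} with $v(0)=m+\eta\phi$ enters $\VV(L,\dl(L))$ for all sufficiently small $\eta>0$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $m$ and $\phi$. Set $T_0=1/m$ and $\vt=T_0-t$. Write $v=\vt^{-1}+\eta\vt^{-2}w$ with $w=\alpha+i\beta$. Then $w(0)=T_0^2\phi$ and
\begin{equation}
\dt\alpha=-\Dl\beta+\eta\vt^{-2}|w|^2,\qquad\dt\beta=\Dl\alpha-2\vt^{-1}\beta.
\label{w}
\end{equation}

\smallskip\noi
$\bullet$ \textbf{Step 1:} The linear problem.

For $\eta=0$, all Sobolev norms of $w$ are non-increasing. Hence $\alpha$ converges in $C^\infty$ to a function $\Phi$ as $t\nearrow T_0$. For $k=|n|^2\ne0$, the function $y=\ft\beta(n)/\vt$ satisfies $\partial_\vt^2y=-k^2y$ and $k\ft\alpha(n)=\vt\partial_\vt y-y$. This gives
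\[
\ft\Phi(n)=\frac{T_0\sin kT_0}k\,\ft{\Re\phi}(n)+\frac{\sin kT_0-kT_0\cos kT_0}{k^2}\,\ft{\Im\phi}(n),
\]
while $\ft\Phi(0)=T_0^2\,\ft{\Re\phi}(0)$. The two coefficients never vanish together, and the sum of their moduli is $\gtrsim k^{-1}$. Thus $\phi\mapsto\Phi$ maps onto $C^\infty(\T^2;\R)$ and has a continuous linear right inverse. Consequently, for an open and dense set of $\phi$, the maximum of $\Phi$ is non-degenerate and attained at only one point $x_0$. We fix such a $\phi$.

\smallskip\noi
$\bullet$ \textbf{Step 2:} Times with $\vt\ge\Lambda\eta$.

Let $\Lambda>\max\Phi+1$ be a large constant. The energy estimate for \eqref{w} gives $\|w\|_{H^{14}}\les1$ for $\vt\ge\Lambda\eta$, uniformly in large $\Lambda$. Since $\dt(\vt^{-2}\beta)=\vt^{-2}\Dl\alpha$, we also have $\|\beta\|_{H^{12}}\les\vt$. For $\vt\ge\sqrt\eta$, $w$ differs from the solution in Step 1 by $O(\sqrt\eta)$ in $H^{14}$. The function $\wt\alpha=\alpha/(1+\eta\alpha/\vt)$ satisfies
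\[
\frac1{\Re v}=\vt-\eta\wt\alpha,\qquad
\dt\wt\alpha=\frac{-\Dl\beta+\eta\vt^{-2}\beta^2}{(1+\eta\alpha/\vt)^2}.
\]
The last expression is bounded in $H^{10}$. We integrate it from $\vt=\sqrt\eta$ to $\vt=\Lambda\eta$. At the latter time, we conclude that $\|\Im v\|_{H^{12}}\les1$ and that $\eta v\to(\Lambda-\Phi)^{-1}$ in $H^{10}$ as $\eta\to0$.

\smallskip\noi
$\bullet$ \textbf{Step 3:} The ODE regime.

The function $F(r)=\eta v(T_0+\eta r)$ solves $\partial_rF=i\eta\Dl F+|F|^2$. Fix $0<\sigma<1$, and set $r_1=-\max\Phi-\sigma$ and $\Psi=\max\Phi-\Phi$. By Step 2 and the energy estimate, we have
\[
F\to(-r-\Phi)^{-1}\quad\text{in }C([-\Lambda,r_1];H^{10})\quad\text{as }\eta\to0.
\]
Since $\Psi\sim|x-x_0|^2$, we have $\|\nb^j(\sigma+\Psi)^{-1}\|_{L^2}\les\sigma^{-\frac{j+1}2}$. Moreover, $\partial_r\Im v=\Dl\Re F$. Hence, at $r=r_1$ and for $\eta$ small in terms of $\sigma$, we have
\[
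\eta\|\nb^jv\|_{L^2}\les\sigma^{-\frac{j+1}2}\quad(j\le10),\qquad
\|\nb^j\Im v\|_{L^2}\les\sigma^{-\frac{j+1}2}\quad(j\le8).
\]
At this time $v$ is peaked, with $\tau/\eta\to\sigma$, $E/\eta\to\frac12\nb^2\Psi(x_0)$, and $\ell^2\sim\sigma$. The first two conditions in the definition of $\VV(L,\dl)$ therefore hold with $L$ independent of $\sigma$. As $\eta\to0$, $W$ converges to $(1+\sigma^{-1}\Psi(x_0+\ell z))^{-1}$. By dominated convergence, the $L^2$-distance of this function from $Q_A$ tends to $0$ with $\sigma$. The last condition thus holds with $\dl=\dl(L)$, if we choose $\sigma$ and then $\eta$ small.
\end{proof}

\subsection{Rough perturbations}\label{SUB:rough}
Fix $V_0\in\VV(L,\dl(L))$. From now on, constants may depend on $V_0$ and $L$. We study \eqref{v} with $v(0)=V_0+g_0$, where $\|g_0\|_{L^2}$ is small. Consider the system
\begin{equation}
\begin{cases}
\dt V=i\Dl V+|V|^2+f,&V(0)=V_0+P_1g_0,\\
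\dt g=i\Dl g+G,&g(0)=g_0,\\
\dt s=\max_x\Re V,&s(0)=0,
\end{cases}
\label{sys}
\end{equation}
where
\[
N=e^{0.51s},\quad h=(1-P_N)g,\quad G=2\Re(\overline Vh)+|h|^2,\quad f=P_NG+(\dt P_N)g.
\]
By Lemma \ref{LEM:Str} and a contraction argument, \eqref{sys} has a solution with $V\in C_tH^{10}_x$ and $g\in C_tL^2_x\cap L^3_{t,x}$. It continues as long as $\|V\|_{H^{10}}+\|g\|_{L^2}+|s|$ is bounded. Let $[0,T)$ be its maximal interval. The force $f$ is continuous in time and has frequencies at most $2N$, so that $V\in C^1([0,T);C^\infty)$. Adding the equations for $V$ and $h$, we see that $v=V+h$ is the solution to \eqref{v}.

\begin{lemma}\label{LEM:rough}
If $\|g_0\|_{L^2}$ is sufficiently small, then $V$ satisfies the hypotheses of Proposition \ref{PROP:trap} on $[0,T)$. Moreover, $s(t)\to\infty$ and $g(t)$ converges in $L^2$ as $t\nearrow T$.
\end{lemma}

\begin{proof}
For small $g_0$, we have $V(0)\in\VV(L,\dl(L))$, with parameters comparable to those of $V_0$. Let $\rho>0$ be a small constant. We work on an interval $[0,t_*)$ on which \eqref{force} holds and $\|g\|_{L^2}\le\rho$. Both inequalities are strict at $t=0$. Proposition \ref{PROP:trap}\,(i) applies on this interval and gives
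\begin{equation}
\log\tau=-s+O(\log(2+s)),\qquad\log\ell=-\tfrac s2+O(\log(2+s)).
\label{size}
\end{equation}

For an integer $k\ge0$, let $I_k$ be the part of $[0,t_*)$ where $k\le s\le k+1$, and let $t_k$ be its left endpoint. On $I_k$, the quantities $\tau$, $\ell$, and $N$ vary by bounded factors, and $|I_k|\les\tau$. By $V\in\VV(L',1)$, \eqref{V}, and \eqref{force}, we have
\[
\|V\|_{L^\infty}\les\tau^{-1},\qquad
\|\nb^jV\|_{L^2}+\tau\|\nb^j\dt V\|_{L^2}\les\tau^{-1}\ell^{1-j},\quad j=0,1.
\]
We combine the one-dimensional Sobolev inequality
\[
\|F\|_{L^2_{x_1}L^\infty_{x_2}}\les\ell^{-\frac12}\|F\|_{L^2}+\ell^{\frac12}\|\nb F\|_{L^2}
\]
with the fundamental theorem of calculus in $t$. This yields $\|V\|_{Y(I_k)}\les\tau^{-1}\ell^{\frac12}$. Hence, if $\ft\phi(n)=0$ for $|n|<N(t_k)$, Lemma \ref{LEM:sm} and \eqref{size} give
\begin{equation}
\|Ve^{it\Dl}\phi\|_{L^1(I_k;L^2)}\les\Big(\ell+\frac\ell{N\tau}\Big)^{\frac12}\|\phi\|_{L^2}\les e^{-ck}\|\phi\|_{L^2},
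\qquad c=\tfrac1{400}.
\label{gain}
\end{equation}

Write $g=e^{i(t-t_k)\Dl}g(t_k)+R$ on $I_k$, and note that
\[
1-P_{N(t)}=1-P_{N(t_k)}-\int_{N(t_k)}^{N(t)}\partial_{N'}P_{N'}\,dN'.
\]
All the symbols on the right-hand side vanish for $|n|<N(t_k)$. Thus \eqref{gain} and Minkowski's inequality give
\begin{equation}
\|Vh\|_{L^1([t_k,t];L^2)}\les e^{-ck}\|g(t_k)\|_{L^2}+\int_{t_k}^t\tau^{-1}\|R\|_{L^2}\,dt'.
\label{Vh}
\end{equation}
Also, Lemma \ref{LEM:Str} on $I_k$ gives
\[
\|h\|_{L^3_{t,x}}\les\|g\|_{L^3_{t,x}}\les|I_k|^{\frac1{30}}\big(\|g\|_{L^\infty_tL^2_x}+\|h\|_{L^3_{t,x}}^2\big).
\]
Since $\rho$ is small, a continuity argument shows that $\|h\|_{L^3_{t,x}}\les e^{-ck}\|g\|_{L^\infty_tL^2_x}$. We now apply Lemma \ref{LEM:Str} to $R$ and use \eqref{Vh} and Gronwall's inequality. We obtain
\[
\|R\|_{L^\infty(I_k;L^2)}\les e^{-ck}\big(\|g(t_k)\|_{L^2}+\rho\|g\|_{L^\infty(I_k;L^2)}\big),
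\]
and hence, for small $\rho$,
\begin{equation}
\|R\|_{L^\infty(I_k;L^2)}\les e^{-ck}\|g(t_k)\|_{L^2}.
\label{R}
\end{equation}

Iterating \eqref{R} in $k$, we find that $\|g(t)\|_{L^2}\les\|g_0\|_{L^2}$ on $[0,t_*)$. By Bernstein's inequality and \eqref{size}, it follows that
\[
\|\nb^jf\|_{L^2}\les N^j\big(\tau^{-1}\|g\|_{L^2}+N\|g\|_{L^2}^2\big)
\les\|g_0\|_{L^2}\,e^{(\frac65+\frac j2)s},\qquad0\le j\le10.
\]
For small $g_0$, this improves both assumptions, and so they hold on $[0,T)$. If $s$ were bounded, then $T$ would be finite and $\|V\|_{H^{10}}$ would be bounded, contradicting maximality. Hence $s\to\infty$ and $T<\infty$. By \eqref{R}, $e^{-it\Dl}g(t)$ converges in $L^2$ as $t\nearrow T$, and so does $g(t)$.
\end{proof}

Since $h$ is bounded in $L^2$ and $\|U(t)\|_{L^2}\to\infty$, Proposition \ref{PROP:trap}\,(ii) shows that $u=-iv$ satisfies \eqref{conv}. In particular, $u$ blows up at time $T$. When $g_0=0$, we have $v=V$, and \eqref{conv} also holds in $L^\infty$.

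Lemma \ref{LEM:rough} provides an open $L^2$-ball around each element of $\bigcup_{L\ge10}\VV(L,\dl(L))$. We define $\UU$ to be the set of $u_0$ for which $iu(t)$ lies in one of these balls for some $t\ge0$. It is open by the continuous dependence on the initial data. Together with Lemma \ref{LEM:enter}, this proves Theorem \ref{THM:1}\,(i) and Theorem \ref{THM:2}.

\subsection{Convergence away from the blowup point}
It remains to prove Theorem \ref{THM:1}\,(ii), in the setting of Subsection \ref{SUB:rough}. Set $p=P_Ng$ and $Z=v-g=V-p$. Then $Z$ is smooth and $\dt Z=i\Dl Z+|V|^2$. For small $\sigma>0$, define $r$ by $r^2=8\sigma\sqrt{3|\log\sigma|}$. We rescale any function $F$ by
\[
\wt F(\vt,z)=\sigma F(T-\sigma\vt,\,x_*+rz),\qquad0<\vt\le1.
\]
With $\nu=\sigma r^{-2}$, which tends to $0$ with $\sigma$, we have
\begin{equation}
-\partial_\vt\wt Z=i\nu\Dl\wt Z+|\wt V|^2.
\label{Z}
\end{equation}

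All the bounds below are uniform in small $\sigma$. Since $N\le(\sigma\vt)^{-0.52}$, Bernstein's inequality gives
\[
\|\nb^j\wt p\|_{L^2}\les\sigma^{\frac15}\vt^{-0.52j}\quad(j\le10),\qquad\|\wt p\|_{L^\infty}\les\vt^{-0.52}.
\]
By Proposition \ref{PROP:trap}, we have $\|\nb^j\wt V\|_{L^2}\les\vt^{-1}(\ell/r)^{1-j}$ and $\vt^{\frac12}\les\ell/r\les\vt^{\frac25}$. Hence, using \eqref{GN}, we obtain
\begin{equation}
\|\wt Z\|_{L^2}\les\vt^{-0.6},\qquad\|\wt Z\|_{H^{10}}\les\vt^{-5.5},\qquad\|\wt Z\|_{H^1}\les\vt^{-1.09}.
\label{Z1}
\end{equation}

Let $\chi\in C^\infty(\R^2;[0,1])$ vanish near the origin and be constant outside a compact set. For small $\sigma$, we regard it as a function on the rescaled torus. Constants may now depend on $\chi$. The $L^\infty$-convergence in Proposition \ref{PROP:trap}\,(ii) gives $|\wt V|\le C+\frac1{10\vt}$ on $\supp\chi$. Thus the energy estimate for \eqref{Z} yields
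\[
\big|\partial_\vt\|\chi\wt Z\|_{L^2}\big|
\le\Big(C+\frac1{10\vt}\Big)\big(\|\chi\wt Z\|_{L^2}+C\big)+C\vt^{-1.09}.
\]
Integrating from $\vt=1$, we find that $\|\chi\wt Z\|_{L^2}\les\vt^{-\frac1{10}}$. Then \eqref{GN} and \eqref{Z1} imply
\begin{equation}
\|\chi\wt Z\|_{H^1}+\|\chi\wt V\|_{L^\infty}\les\vt^{-\frac23}.
\label{Z2}
\end{equation}

We apply \eqref{Z2} with a second cutoff, equal to $1$ on $\supp\chi$. It shows that
\[
\|(\partial_\vt+i\nu\Dl)(\chi\wt Z)\|_{L^2}\les\vt^{-\frac23-\frac1{10}},
\]
which is integrable. Hence $\chi\wt Z$ converges in $L^2$ as $\vt\to0$. Take $\chi=1$ outside the unit disc, and recall that $r$ is arbitrarily small and that $g(t)$ converges. We conclude that $v(t)$ converges in $L^2_{\rm loc}(\T^2\setminus\{x_*\})$ to a function $v_*$.

Now let $\chi$ have compact support. Set $Q=(\vt+|z|^2)^{-1}$, so that $-\partial_\vt Q=Q^2$, and let $D(\vt)=\|\chi(\wt Z-Q)\|_{L^2}$. By \eqref{Z} and \eqref{Z2}, we have
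\[
|\partial_\vt D|\les\vt^{-\frac23}\big(D+\sigma^{\frac15}+\nu\big).
\]
Proposition \ref{PROP:trap}\,(ii) shows that $D(1)\to0$ as $\sigma\to0$. By Gronwall's inequality, $D(0)\to0$ as well. Since $\|\wt g\|_{L^2}\les\sigma/r\to0$, we obtain
\[
\sigma v_*(x_*+rz)\to|z|^{-2}\quad\text{in }L^2_{\rm loc}(\R^2\setminus\{0\}).
\]
Finally, $r^2/\sigma=(8\sqrt6+o(1))\sqrt{|\log r|}$ and $u_*=-iv_*$. This completes the proof of Theorem \ref{THM:1}. \qed

\end{document}
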